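# Grothendieck's theorem for operator spaces by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Pisier and Shlyakhtenko on jointly completely bounded bilinear forms on exact operator spaces, with no loss in the constants. The matrices on which the form is tested are found by maximizing an explicit function on a finite dimensional space. No free probability, free groups, random matrices or ultraproducts are needed. We then deduce the theorem for arbitrary $C^*$-algebras, without using the non-commutative Grothendieck inequality.

## Introduction

Grothendieck [G] showed that every bounded bilinear form on a pair of commutative $C^*$-algebras is dominated by a product of two $L_2$-norms. Pisier [P1] and Haagerup [H] extended this to all $C^*$-algebras. Effros and Ruan [ER] and Blecher [B] conjectured a version for operator spaces. Pisier and Shlyakhtenko [PS] proved it under exactness or approximability assumptions, and Haagerup and Musat [HM] removed these assumptions for $C^*$-algebras.

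Let $E\subset A$ and $F\subset B$ be subspaces of $C^*$-algebras, and let $U:E\times F\to\mathbb C$ be bilinear. Then $\|U\|_{jcb}$ is the least constant such that
$$\big\|[U(X_{pq},Y_{p'q'})]_{(p,p'),(q,q')}\big\|\le\|U\|_{jcb}\|X\|\,\|Y\|$$
for all $d$, $X\in M_d(E)$ and $Y\in M_d(F)$. If it is finite, $U$ is called jointly completely bounded (j.c.b.). We write $\|U\|_{cb}$ for the least constant such that
$$\Big|\sum U(a_i,b_i)\Big|\le\|U\|_{cb}\Big\|\sum a_ia_i^*\Big\|^{1/2}\Big\|\sum b_i^*b_i\Big\|^{1/2}$$
for all finite families, and we put ${}^tU(b,a)=U(a,b)$.

The constant $ex(E)$ is the infimum of the numbers $\gamma$ such that each finite dimensional subspace of $E$ admits an isomorphism $v$ onto a subspace of some $M_N$ with $\|v\|_{cb}\|v^{-1}\|_{cb}\le\gamma$. The space $E$ is exact if $ex(E)<\infty$.

The following statements contain Theorems 0.3, 0.4 and 0.5 of [PS].

**Theorem 0.1.** *Let $E,F$ be exact, let $C=ex(E)\,ex(F)$, and let $U$ be j.c.b. For all finite families $a_i\in E$, $b_i\in F$, $\lambda_i>0$,*
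$$
\begin{aligned}
\Big|\sum U(a_i,b_i)\Big|\le C\|U\|_{jcb}&\Big(\Big\|\sum\lambda_ia_i^*a_i\Big\|^{1/2}+\Big\|\sum\lambda_i^{-1}a_ia_i^*\Big\|^{1/2}\Big)\\
\times&\Big(\Big\|\sum\lambda_ib_i^*b_i\Big\|^{1/2}+\Big\|\sum\lambda_i^{-1}b_ib_i^*\Big\|^{1/2}\Big).
\end{aligned}\tag{0.1}
$$

**Theorem 0.2.** *For any $E,F$, any bilinear form $U$ and any $K\ge0$, the following are equivalent. In the setting of Theorem 0.1 they hold with $K=2C\|U\|_{jcb}$.*

*(i) For all finite families $a_i\in E$, $b_i\in F$, $\mu_i>0$,*
$$\Big|\sum U(a_i,b_i)\Big|\le K\Big(\Big\|\sum a_ia_i^*\Big\|^{1/2}\Big\|\sum b_i^*b_i\Big\|^{1/2}+\Big\|\sum\mu_ia_i^*a_i\Big\|^{1/2}\Big\|\sum\mu_i^{-1}b_ib_i^*\Big\|^{1/2}\Big).$$

*(ii) $U=u+v$ with $\|u\|_{cb}\le K$ and $\|{}^tv\|_{cb}\le K$.*

*(iii) There are states $f_1,f_2$ on $A$ and $g_1,g_2$ on $B$ such that, on $E\times F$,*
$$|U(a,b)|\le K\big(f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}+f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}\big).$$

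**Theorem 0.3.** *If $E=A$ and $F=B$ are arbitrary $C^*$-algebras, the conclusions of both theorems hold with $C=1$.*

In [PS] the last two results are stated with $2^{3/2}$ in place of $2$. For $C^*$-algebras, [HM] gives the optimal value $K=\|U\|_{jcb}$, which we do not recover.

The proof in [PS] uses generalized circular elements, the structure of the type III factors they generate, and Kirchberg's theorem on the weak expectation property. Other proofs appear in [P2, §18] and, for $C^*$-algebras, in [HM] and [dL]. The simplest we know is that of Regev and Vidick [RV]. They give an elementary reduction to the case $\lambda_i=1$ and then quote that case. For $C^*$-algebras they quote [H]. For exact spaces they quote an inequality of Junge and Pisier [JP].

The Junge–Pisier inequality is where exactness is used, and its proofs rest on freeness. The argument in [JP] embeds the reduced $C^*$-algebra of a free group in an ultraproduct of matrix algebras, lifts from the ultraproduct by exactness, and applies a norm estimate from [HP]. The alternative in [P2, §16] and [RV] uses the random matrix estimates of Haagerup and Thorbjørnsen [HT].

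Our main contribution is Lemma 2.1, which replaces all of this by one computation at the maximum of a function. Exactness enters through a dimension count: we impose $nN^2$ linear conditions on $2d^2$ variables and take $d$ large. The weights $\lambda_i$ are then inserted as in [RV], and Theorem 0.2 follows by the duality argument of [PS]. Both of these steps are proved in full below. Theorem 0.3 is deduced from the matrix case in §3.

Lemma 2.1 borrows ideas from other subjects. Controlling a spectrum by a resolvent and a moving barrier is the method of Batson, Spielman and Srivastava [BSS]. Second order versions of it are used in discrepancy theory [RR, PV], where one also moves in directions that annihilate the first derivative. See [WLZ] for deterministic constructions matching the bounds of free probability. The bound $1+D$ in the lemma is the one suggested by Lehner's formula [L]. No result of these papers is used.

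## §1. Background

**1.1.** We identify $M_d(E)$ with $E\otimes M_d$, and $a\in A$ with $a\otimes1\in M_d(A)$. The matrix units are $e_{pq}$, and $T>0$ means that $T$ is positive and invertible. We use the positive map
$$\mathbb E:M_d(A)\to A,\qquad \mathbb EX=\frac1d\sum_pX_{pp}.$$
For a finite family $a=(a_i)$, put
$$r(a)=\Big\|\sum a_ia_i^*\Big\|^{1/2},\qquad c(a)=\Big\|\sum a_i^*a_i\Big\|^{1/2},\qquad\rho(a)=r(a)+c(a).$$
The first two numbers are the norms of a row and a column, so complete contractions do not increase them.

**1.2.** For a unit vector $\xi\in\mathbb R^d$, define a form on $M_d(E)\times M_d(F)$ by
$$U^\xi(X,Y)=\sum_{p,q}\xi_p\xi_q\,U(X_{pq},Y_{pq}).$$
The matrices that define $\|U^\xi\|_{jcb}$ are compressions of those that define $\|U\|_{jcb}$, by the isometry $\zeta\mapsto\zeta\otimes\sum\xi_pe_p\otimes e_p$. Hence $\|U^\xi\|\le\|U^\xi\|_{jcb}\le\|U\|_{jcb}$. Constant vectors $\xi$ give
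$$U_d(X,Y)=\frac1d\sum_{p,q}U(X_{pq},Y_{pq}),\qquad\|U\|_{tb}:=\sup_d\|U_d\|\le\|U\|_{jcb}.$$

The next two facts are known (see [EK] and [PS, §1]). They are needed only for Theorem 0.2.

**Proposition 1.3.** *If $\|u\|_{cb}\le1$, there are states $f$ on $A$ and $g$ on $B$ with $|u(a,b)|^2\le f(aa^*)\,g(b^*b)$ on $E\times F$.*

**Proof.** Consider the weak-$*$ compact convex set of pairs $(f,g)$ of positive functionals of norm at most $1$. On it, the functions
$$(f,g)\mapsto\sum_i\big(f(a_ia_i^*)+g(b_i^*b_i)-2\,\mathrm{Re}\,u(a_i,b_i)\big)$$
form a convex cone, and each has a non-negative maximum. Separate this cone from the open cone of strictly negative continuous functions. This gives a probability measure whose barycenter $(f,g)$ satisfies $2\,\mathrm{Re}\,u(a,b)\le f(aa^*)+g(b^*b)$. Optimize over scalar multiples of $a$, and replace $f,g$ by states dominating them. ∎

**Proposition 1.4.** *Let $w=\sum a_i\otimes b_i=\sum a_j'\otimes b_j'$ in $E\otimes F$. Without increasing $r$ or $c$ of any of the four families, we can modify the two representations so that $a_i'=t_ia_i$ and $b_i'=t_i^{-1}b_i$ for some $t_i>0$.*

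**Proof.** View $a$ as a row and $b$ as a column. For a scalar unitary matrix $\gamma$, replacing $(a,b)$ by $(a\gamma,\gamma^{-1}b)$ changes neither $w$ nor the values of $r$ and $c$. If $a$ or $b$ is linearly dependent, such a change makes one term vanish, and we delete that term. So we may assume that each of the four families is linearly independent. Then $a'=a\gamma$ and $b'=\gamma^{-1}b$ for an invertible $\gamma$. Write $\gamma=\gamma_1\,\mathrm{diag}(t_i)\,\gamma_2$ with $\gamma_1,\gamma_2$ unitary, and absorb $\gamma_1$ and $\gamma_2$ in the two representations. ∎

## §2. Proofs

By a Hermitian form on a complex vector space $S$ we mean a real quadratic form $Q$ with $Q(\zeta h)=|\zeta|^2Q(h)$ for $\zeta\in\mathbb C$. For $X\in M_d(S)$ put $Q_d(X)=d^{-1}\sum Q(X_{pq})$. For $x\in M_d$ put $|x|^2=d^{-1}\sum|x_{pq}|^2$. Thus $Q_d(h\otimes x)=Q(h)|x|^2$.

**Lemma 2.1.** *Let $S\subset M_N$ be a complex space of strictly upper triangular matrices, and let $Q$ be a Hermitian form on $S$. Let $h_1,\dots,h_n\in S$, and let $D\in M_N$ satisfy $D>0$ and $D\ge\sum(h_ih_i^*+h_i^*h_i)$. Then*
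$$\sum Q(h_i)\le\sup\{Q_d(X):\ d\ge1,\ X\in M_d(S),\ X+X^*\le1+D\}.$$

**Proof.** We may assume that $\sigma=\sum Q(h_i)$ is positive. Fix $0<\kappa<\sigma$, and choose $d$ so that
$$(2d^2-nN^2)\,\sigma>2d^2\kappa.\tag{2.1}$$
Let $\Omega$ be the set of $(X,s)\in M_d(S)\times[0,1]$ such that
$$T=1+sD-X-X^*>0\qquad\text{and}\qquad G=\mathbb E(T^{-1})<1.$$
It is relatively open and contains $(0,s)$ for $0<s\le1$. For $0<\varepsilon<1$, define on $\Omega$
$$\Phi(X,s)=Q_d(X)-\kappa s+\varepsilon\log\det(1-G).$$

The positive matrices $T$ and $T^{-1}$ have bounded trace on $\Omega$, so they are bounded. By triangularity $X$ is bounded too. At a limit point of $\Omega$ outside $\Omega$, the matrix $T$ is therefore still invertible, so $\det(1-G)=0$ there and $\Phi$ tends to $-\infty$. Hence $\Phi$ attains its maximum at some $(X,s)\in\Omega$.

It suffices to show that $s=1$. Indeed, then $X+X^*\le1+D$, and since $\det(1-G)\le1$,
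$$Q_d(X)-\kappa\ge\Phi(X,1)\ge\Phi(0,\varepsilon)=-\kappa\varepsilon+\varepsilon\log\det\big(\varepsilon D(1+\varepsilon D)^{-1}\big).$$
The right side tends to $0$ with $\varepsilon$, and the lemma follows on letting $\kappa\uparrow\sigma$.

Suppose that $s<1$. Put $R=T^{-1}$, and define a positive functional on $M_d(M_N)$ by
$$\varphi(Y)=\varepsilon\,\mathrm{Tr}\big((1-G)^{-1}\,\mathbb E(RYR)\big).$$
If $T$ is replaced by $T-tZ$, with $Z$ Hermitian and $t$ real, then $R$ becomes
$$R+tRZR+t^2RZRZR+O(t^3).$$
So the last term of $\Phi$ changes by $-t\varphi(Z)+O(t^2)$. When $\mathbb E(RZR)=0$, it changes by $-t^2\varphi(ZRZ)+O(t^3)$.

*The first derivative in $s$.* Increasing $s$ corresponds to $Z=-D$ and cannot increase $\Phi$. Hence
$$\varphi(D)\le\kappa.\tag{2.2}$$

*The second derivatives in $X$.* Replacing $X$ by $X+t\,h_i\otimes x$ corresponds to
$$Z_i(x)=h_i\otimes x+h_i^*\otimes x^*.$$
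Let $L$ be the real subspace of those $x\in M_d$ for which the $n$ Hermitian $N\times N$ matrices $\mathbb E(RZ_i(x)R)$ vanish. Then $\dim_{\mathbb R}L\ge2d^2-nN^2$. For $x\in L$, the second derivative test gives $Q(h_i)|x|^2\le\varphi(Z_i(x)RZ_i(x))$. Summing over $i$,
$$\sigma|x|^2\le P(x):=\sum_i\varphi\big(Z_i(x)RZ_i(x)\big)\qquad(x\in L).$$
The real quadratic form $P$ is non-negative on all of $M_d$. So its trace with respect to $|\cdot|$ is at least $(2d^2-nN^2)\sigma$.

Now compute this trace in the orthonormal basis formed by the matrices $\sqrt d\,e_{pq}$ and $\sqrt{-1}\sqrt d\,e_{pq}$. The terms containing $h_i$ twice or $h_i^*$ twice cancel in pairs. What remains is
$$
\begin{aligned}
\operatorname{tr}P&=2d\sum_{i,p,q}\varphi\big(h_iR_{qq}h_i^*\otimes e_{pp}+h_i^*R_{pp}h_i\otimes e_{qq}\big)\\
&=2d^2\sum_i\varphi\big(h_iGh_i^*+h_i^*Gh_i\big)\ \le\ 2d^2\varphi(D)\ \le\ 2d^2\kappa,
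\end{aligned}
$$
by $G<1$ and (2.2). This contradicts (2.1). ∎

The inequality of Junge and Pisier, for spaces of matrices, is a special case.

**Lemma 2.2.** *Let $E,F\subset M_N$, and let $V$ be a bilinear form on $E\times F$. For all finite families $a_i\in E$, $b_i\in F$,*
$$\Big|\sum V(a_i,b_i)\Big|\le\|V\|_{tb}\,\rho(a)\rho(b).$$

**Proof.** We may assume $\sum V(a_i,b_i)>0$. Write $r,c,r',c'$ for $r(a),c(a),r(b),c(b)$. For $x\in E$ and $y\in F$, put
$$h(x,y)=\frac1{\sqrt{rc}}\begin{pmatrix}0&x\\0&0\end{pmatrix}\oplus\frac1{\sqrt{r'c'}}\begin{pmatrix}0&\bar y\\0&0\end{pmatrix}\in M_{4N},$$
where the bar denotes entrywise conjugation. Since $\zeta h(x,y)=h(\zeta x,\bar\zeta y)$, these matrices form a complex space $S$, and $Q(h(x,y))=\mathrm{Re}\,V(x,y)$ is a Hermitian form on it. Apply Lemma 2.1 with $h_i=h(a_i,b_i)$ and the block diagonal matrix
$$D=\mathrm{diag}(r/c,\ c/r,\ r'/c',\ c'/r').$$

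An element of $M_d(S)$ has the form $W=[h(X_{pq},Y_{pq})]$, and $Q_d(W)=\mathrm{Re}\,V_d(X,Y)$. The condition $W+W^*\le1+D$ gives
$$\begin{pmatrix}1+r/c&-X/\sqrt{rc}\\-X^*/\sqrt{rc}&1+c/r\end{pmatrix}\ge0.$$
This means that $\|X\|^2\le rc(1+r/c)(1+c/r)=(r+c)^2$. Likewise $\|Y\|=\|\bar Y\|\le r'+c'$. So the supremum in Lemma 2.1 is at most $\|V\|_{tb}\,\rho(a)\rho(b)$. ∎

The next lemma is the reduction of Regev and Vidick [RV]. The vector $\xi$ in its proof comes from van Dam and Hayden [DH].

**Lemma 2.3.** *Suppose that, for every $m$, every j.c.b. form $V$ on $M_m(E)\times M_m(F)$ satisfies*
$$\Big|\sum V(x_j,y_j)\Big|\le\|V\|_{jcb}\,\rho(x)\rho(y)\tag{2.3}$$
*for all finite families. Then (0.1) holds on $E\times F$ with $C=1$.*

**Proof.** For $1\le p,q\le m$, let $\ell_i(p,q)$ be the length of the interval
$$\{t>0:\ \lceil\lambda_it\rceil=p,\ \lceil t/\lambda_i\rceil=q\}.$$
Then $\sum_q\ell_i(p,q)\le\lambda_i^{-1}$ and $\sum_p\ell_i(p,q)\le\lambda_i$. Put
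$$x_{ipq}=\ell_i(p,q)^{1/2}\,a_i\otimes e_{pq},\qquad y_{ipq}=\ell_i(p,q)^{1/2}\,b_i\otimes e_{pq}.$$
We obtain
$$\sum x_{ipq}x_{ipq}^*\le\sum\lambda_i^{-1}a_ia_i^*,\qquad\sum x_{ipq}^*x_{ipq}\le\sum\lambda_ia_i^*a_i,$$
and similarly for $y$. So $\rho(x)$ and $\rho(y)$ are at most the two brackets in (0.1).

Apply (2.3) to $V=U^\xi$, where $\xi_p=(pH_m)^{-1/2}$ and $H_m=\sum_{p\le m}1/p$. By 1.2, $\|V\|_{jcb}\le\|U\|_{jcb}$. Moreover,
$$\sum_{i,p,q}V(x_{ipq},y_{ipq})=\sum_iU(a_i,b_i)\,\frac1{H_m}\int_0^{m\min(\lambda_i,1/\lambda_i)}\frac{dt}{\sqrt{\lceil\lambda_it\rceil\lceil t/\lambda_i\rceil}}.$$
Each integrand is bounded and is asymptotic to $1/t$ at infinity. So each integral, like $H_m$, is asymptotic to $\log m$. Let $m\to\infty$. ∎

**Proof of Theorem 0.1.** For subspaces of matrix algebras, Lemmas 2.2 and 2.3 give (0.1) with $C=1$. In general, fix $\delta>0$. Choose completely contractive isomorphisms $v,w$ of $\mathrm{span}(a_i)$ and $\mathrm{span}(b_i)$ onto subspaces of some $M_N$, with $\|v^{-1}\|_{cb}\|w^{-1}\|_{cb}\le C+\delta$. Apply the matrix case to the form $U(v^{-1}\cdot,w^{-1}\cdot)$ and the families $v(a_i)$, $w(b_i)$. By 1.1 the two brackets do not increase. Let $\delta\to0$. ∎

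**Proof of Theorem 0.2.** We first derive (i) from (0.1). Write the right side of (i) as $K(\alpha\beta+\alpha'\beta')$, with the factors in the order displayed. We may assume $\alpha,\alpha'>0$. Apply (0.1) with $\lambda_i=t\mu_i^{1/2}$ to the families $\lambda_i^{1/2}a_i$ and $\lambda_i^{-1/2}b_i$. This gives
$$\Big|\sum U(a_i,b_i)\Big|\le C\|U\|_{jcb}\,(t\alpha'+\alpha)(\beta+\beta'/t).$$
Taking $t=\alpha/\alpha'$ yields (i) with $K=2C\|U\|_{jcb}$.

(i) ⇒ (ii). On $E\otimes F$, put $\|w\|_1=\inf r(a)c(b)$ and $\|w\|_2=\inf c(a)r(b)$, the infima being over all representations $w=\sum a_i\otimes b_i$. These are the Haagerup norm and its transpose. (For the triangle inequality, rescale each representation so that its two factors are equal, and concatenate.) By Proposition 1.4 and (i) with $\mu_i=t_i^2$,
$$|\langle U,w\rangle|\le K(\|w\|_1+\|w\|_2).$$
View $U$ as a functional on the diagonal of the $\ell_1$-sum of these two spaces, and extend it by the Hahn–Banach theorem. We get $U=u+v$ with $|\langle u,w\rangle|\le K\|w\|_1$ and $|\langle v,w\rangle|\le K\|w\|_2$, which is (ii).

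(ii) ⇒ (iii) is Proposition 1.3, applied to $u$ and ${}^tv$. Finally, (iii) ⇒ (i) is the Cauchy–Schwarz inequality. ∎

## §3. Application to arbitrary $C^*$-algebras

In a $C^*$-algebra, truncation can take the place of exactness. Throughout this section $A$ and $B$ are unital, until the last paragraph. Call a sequence $\Delta_k\in M_{d_k}(A)$ *negligible* if it is bounded and
$$\|\mathbb E(\Delta_k^*\Delta_k+\Delta_k\Delta_k^*)\|\to0.$$
We use the Schwarz inequality $\|\mathbb EX\|^2\le\|\mathbb E(XX^*)\|$. We also use the Russo–Dye theorem [RD]: the closed unit ball of a unital $C^*$-algebra is the closed convex hull of its unitaries.

**Lemma 3.1.** *Let $E\subset A$ be finite dimensional. There are injective complete contractions $v_k:E\to M_{N_k}$ with the following property. If $X_k\in M_{d_k}(E)$ and $\|v_k(X_k)\|\le\theta<1$, where $v_k$ acts entrywise, then $(X_k)$ is bounded and $\|X_k-\Delta_k\|\le1$ for some negligible sequence $(\Delta_k)$.*

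**Proof.** Let $A\subset B(H)$ unitally. Let $\mathcal P_k$ be the span of $1$ and all products of at most $2k$ factors, each an element of $E$ or the adjoint of one. By compactness of its unit sphere, there is a finite rank projection $e$ with $\|y\|\le2\|eye\|$ for all $y\in\mathcal P_k$. Let $v_k$ be the compression to the finite dimensional space spanned by $\mathcal P_keH$.

We have $\|a\|\le2\|v_k(a)\|$ on $E$. The norm and the completely bounded norm of a functional agree, so the coefficients of $X_k$ in a fixed basis of $E$ are bounded matrices. Thus $(X_k)$ is bounded.

A product $ey_1\cdots y_{2k}e$, with factors as above, is unchanged when each $y_j$ is compressed. Hence $\mathbb E((X_k^*X_k)^k)$ and $\mathbb E((X_kX_k^*)^k)$ have norm at most $2\theta^{2k}$. Put $g(t)=\max(1,t)^{-1/2}$ and
$$\Delta_k=X_k-X_k\,g(X_k^*X_k).$$
Then $\|X_k-\Delta_k\|\le1$. Since $t(1-g(t))^2\le t^k$ for $t\ge0$, we have $\Delta_k^*\Delta_k\le(X_k^*X_k)^k$ and $\Delta_k\Delta_k^*\le(X_kX_k^*)^k$. So $(\Delta_k)$ is negligible. ∎

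In the next proof, the device of moving a norming pair of unitaries to $(1,1)$ is taken from [H].

**Lemma 3.2.** *If $V$ is j.c.b. on $A\times B$ and $\Delta_k\in M_{d_k}(A)$, $\Delta_k'\in M_{d_k}(B)$ are negligible, then $V_{d_k}(\Delta_k,\Delta_k')\to0$.*

**Proof.** We may assume that $\|V\|_{tb}=1$ and that all $\Delta_k,\Delta_k'$ are contractions. Fix $\delta>0$. Choose $m$ and unitaries $u\in M_m(A)$, $v\in M_m(B)$ with $V_m(u,v)\ge1-\delta$. Put $W(x,y)=V_m(xu,yv)$. Since $(V_m)_d=V_{md}$, we have $\|W_d\|\le1$ and $W_d(1,1)\ge1-\delta$ for all $d$.

Let $x\in M_d(M_m(A))$ and $y\in M_d(M_m(B))$ be positive contractions. If $|\zeta|=1$ and $\arg\zeta\in\{0,\pm\pi/3\}$, then $1-\zeta x$ and $1-\zeta y$ are contractions. Expanding $\mathrm{Re}\,W_d(1-\zeta x,1-\zeta y)\le1$ gives
$$\mathrm{Re}\big(\zeta^2W_d(x,y)\big)\le\delta+|W(\mathbb Ex,1)|+|W(1,\mathbb Ey)|.$$
As $\zeta^2$ runs through the three cube roots of unity, it follows that
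$$|W_d(x,y)|\le2\big(\delta+\|\mathbb Ex\|+\|\mathbb Ey\|\big).\tag{3.1}$$

With the identifications of 1.1, $V_{d_k}(\Delta_k,\Delta_k')=W_{d_k}(\Delta_ku^*,\Delta_k'v^*)$. The two new sequences are negligible over $M_m(A)$ and $M_m(B)$. Split each term $\Gamma$ of either sequence into the positive and negative parts of its real and imaginary parts. Each of these four pieces $x$ satisfies $x^2\le(\Gamma^*\Gamma+\Gamma\Gamma^*)/2$, so $\|\mathbb Ex\|\to0$. By (3.1),
$$\limsup_k|V_{d_k}(\Delta_k,\Delta_k')|\le32\delta.$$
Let $\delta\to0$. ∎

**Proof of Theorem 0.3.** By Lemma 2.3 and the proof of Theorem 0.2, it suffices to prove (2.3) for a j.c.b. form $V$ on an arbitrary pair $A\times B$ of $C^*$-algebras.

Suppose first that $A,B$ are unital. Let $E_0,F_0$ be the spans of the given families $(a_i)$, $(b_i)$. Take $v_k,w_k$ for these spaces from Lemma 3.1, and put
$$\nu_k=\|V(v_k^{-1}\cdot,w_k^{-1}\cdot)\|_{tb}<\infty.$$
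By Lemma 2.2 and 1.1, $|\sum V(a_i,b_i)|\le\nu_k\,\rho(a)\rho(b)$. It remains to show that $\limsup\nu_k\le\|V\|_{jcb}$.

Fix $0<\theta<1$. Choose $X_k\in M_{d_k}(E_0)$ and $Y_k\in M_{d_k}(F_0)$ with
$$\|v_k(X_k)\|\le\theta,\qquad\|w_k(Y_k)\|\le\theta,\qquad|V_{d_k}(X_k,Y_k)|\ge\theta^3\nu_k.$$
Let $\Delta_k,\Delta_k'$ be given by Lemma 3.1. Omitting the index $k$, we have
$$V_d(X,Y)=V_d(X-\Delta,Y-\Delta')+V_d(\Delta,Y)+V_d(X,\Delta')-V_d(\Delta,\Delta').$$
The first term has modulus at most $\|V\|_{jcb}$, and the last tends to $0$ by Lemma 3.2. For the second, write $Y=\sum_jz_j\otimes y_j$ in a fixed basis $(z_j)$ of $F_0$. The matrices $y_j$ stay bounded, so the Schwarz inequality gives
$$V_d(\Delta,Y)=\sum_jV\big(\mathbb E(\Delta(1\otimes{}^ty_j)),\,z_j\big)\longrightarrow0.$$
The third term tends to $0$ in the same way. Thus $\theta^3\limsup\nu_k\le\|V\|_{jcb}$, and we let $\theta\uparrow1$.

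In the non-unital case, apply this to the form $(a,b)\mapsto V(ae,bf)$ on the unitizations, where $e,f$ belong to contractive approximate units of $A,B$. Its j.c.b. norm is at most $\|V\|_{jcb}$, and passing to the limit gives (2.3). ∎
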